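\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Elementary LDP for Enhanced Gaussian Processes]{An Elementary Proof of the Large Deviation Principle for Enhanced Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Friz--Victoir large deviation principle for Gaussian processes lifted to the step-$N$ free nilpotent group, in uniform, H\"older and modulus topology. Apart from Schilder's theorem for the underlying process, it rests on a finite difference identity and Jensen's inequality. The hypotheses on the Cameron--Martin space and on Gauss tails are not needed.
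\end{abstract}

\maketitle

\textrm{R\'esum\'e: }\textit{Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Schilder pour les chemins rugueux gaussiens, sans hypercontractivit\'e ni isop\'erim\'etrie.}

\section{Introduction}

Friz and Victoir \cite{FV07} showed that Schilder's theorem survives the lift of a Gaussian process to a rough path (see \cite{LQZ,FV05,MS} for Brownian and fractional Brownian motion). Their proof obtains exponentially good approximations from hypercontractivity on Banach space valued Wiener chaos, and then applies the extended and the inverse contraction principle. It assumes uniform convergence of the approximate lifts on Cameron--Martin balls, and Gauss tails of a H\"older norm; both have to be checked in examples. Hairer and Weber \cite{HW} developed this method into a theorem on general Wiener chaos, see also \cite{CF}. An older route to large deviations for chaos, due to Borell and Ledoux \cite{Bo,Le90,Le96}, goes through Gaussian isoperimetry.

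We use neither route. The idea is to collect all approximation errors in one homogeneous function $q$ of the path. The lift is continuous on the closed sets $\{q\le R\}$. Because $q$ is built from polynomials, it has Gauss tails as soon as it is a.s.\ finite, and this has a two-paragraph proof (Lemma \ref{Fernique}). Schilder's theorem then does the rest. The two assumptions just mentioned come out as consequences. This much is to be expected from the results on general chaos; our contribution is the proof.

After fixing notation we prove the tail estimate in Section \ref{SecTail} and the main theorem in Section \ref{SecLDP}. The last two sections treat Brownian motion and the Coutin--Qian class.

\subsection{The Free Nilpotent Group and Rough Paths}

We follow the notation of \cite{FV07}; the standard facts below can be found in \cite[Chapters 7 and 8]{FV10}. Fix $N\ge1$. The step-$N$ free nilpotent group $G^N(\R^d)$ is a closed subset of $\bigoplus_{k=0}^N(\R^d)^{\otimes k}$. We write $\pi_k$ for the projections and $\delta_\lambda$ for the dilation, which multiplies level $k$ by $\lambda^k$. For a $G^N(\R^d)$-valued path put $\xx_{s,t}=\xx_s^{-1}\otimes\xx_t$. A continuous path $x$ of bounded variation in $\R^d$ has a lift $S_N(x)$, with
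\begin{equation}\label{sig}
\pi_k\big(S_N(x)_{s,t}\big)=\int_{s<u_1<\dots<u_k<t}dx_{u_1}\otimes\dots\otimes dx_{u_k}.
\end{equation}
The Carnot--Carath\'eodory norm $\|g\|$ is comparable to $\max_{1\le k\le N}|\pi_k(g)|^{1/k}$, and the metric $d(g,h)=\|g^{-1}\otimes h\|$ induces the Euclidean topology. For continuous paths on $[0,1]$ which start at the unit element, and $\alpha\ge0$, set
\begin{align*}
d_\infty(\xx,\yy)&=\sup_t d(\xx_t,\yy_t),&
|\xx-\yy|_\infty&=\max_k\sup_t|\pi_k(\xx_t-\yy_t)|,\\
d_\alpha(\xx,\yy)&=\sup_{s<t}\frac{d(\xx_{s,t},\yy_{s,t})}{(t-s)^\alpha},&
\|\xx\|_\alpha&=\sup_{s<t}\frac{\|\xx_{s,t}\|}{(t-s)^\alpha}.
\end{align*}
The $\alpha$-H\"older topology is that of $d_\alpha$ on $\{\|\xx\|_\alpha<\infty\}$. On a compact domain, uniform convergence to a continuous map depends only on the topology of the target. Hence $d_\infty$, $d_0$ and the complete metric $|\xx-\yy|_\infty$ all define the same, uniform, topology. The triangle inequality gives
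\begin{equation}\label{interp}
d_\alpha(\xx,\yy)\le d_0(\xx,\yy)^{1-\alpha/\beta}\big(\|\xx\|_\beta+\|\yy\|_\beta\big)^{\alpha/\beta},\qquad 0\le\alpha<\beta.
\end{equation}

\subsection{Gaussian Process}

Let $X$ be a centered Gaussian random element of $E=C_0([0,1],\R^d)$, with Cameron--Martin space $\HH\subset E$. Put $I(x)=\frac12|x|_\HH^2$ on $\HH$ and $I=\infty$ elsewhere. As in \cite{FV07}, the starting point is Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}: the sets $\{I\le\Lambda\}$ are compact in $E$, and
\begin{equation}\label{Schilder}
\varliminf_{\eps\to0}\eps^2\log\PP(\eps X\in U)\ge-\inf_UI,\qquad
\varlimsup_{\eps\to0}\eps^2\log\PP(\eps X\in F)\le-\inf_FI
\end{equation}
for open $U$ and closed $F$. These three properties are what we mean by a large deviation principle (LDP) with good rate function $I$.

\subsection{Enhanced Gaussian Process}

Let $\Phi_m$, $m\ge1$, be continuous linear maps from $E$ to the continuous paths of bounded variation, with the $1$-variation topology. Piecewise linear interpolation is the main example. Write
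\[
\Psi_m=S_N\circ\Phi_m .
\]
This map is continuous for the uniform topologies. By \eqref{sig}, $x\mapsto\pi_k(\Psi_m(x)_{s,t})$ is a homogeneous polynomial of degree $k$, that is, the diagonal of a $k$-linear map.

\smallskip
\textbf{Assumption:} There is a continuous $G^N(\R^d)$-valued process $\XX$ such that $d_\infty(\Psi_m(X),\XX)\to0$ in probability.
\smallskip

This is the second of the two standing conditions of \cite{FV07}. We shall not need the first, which is $\Phi_m(x)\to x$.

\section{Polynomials and Gauss Tails}\label{SecTail}

Throughout, $L=N+1$.

\begin{definition}
A \emph{gauge} is a function $q:E\to[0,\infty]$ such that $q(\lambda x)=\lambda q(x)$ for $\lambda>0$ and
\begin{equation}\label{line}
q(x)\le2^L\max_{1\le j\le L}q(x+jy)\qquad\text{for all }x,y\in E.
\end{equation}
\end{definition}

A supremum of gauges is clearly a gauge.

\begin{lemma}\label{Poly}
If $P$ is a homogeneous polynomial of degree $k\in\{1,\dots,N\}$ on $E$, with values in a normed space, then $|P|^{1/k}$ is a gauge.
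\end{lemma}

\begin{proof}
The $L$th finite difference of the polynomial $u\mapsto P(x+uy)$ vanishes, so that $P(x)=\sum_{j=1}^L(-1)^{j-1}\binom Lj P(x+jy)$.
\end{proof}

\begin{lemma}\label{Fernique}
Let $q$ be a Borel gauge with $q(X)<\infty$ a.s. Then there is $M\in(0,\infty)$ such that
\[
\PP\big(q(X)>M\sqrt n\,\big)\le Le^{-n}\qquad\text{for } n=0,1,2,\dots
\]
\end{lemma}

\begin{proof}
Choose $a>0$ with $\PP(q(X)>a)\le e^{-2L}$. For an integer $r\ge1$ and $x\in E$ put
\[
p_r(x)=\PP\big(q(x+\sqrt{r-1}\,X)>a\sqrt r\,\big).
\]
Take independent copies $X_1,\dots,X_r$ of $X$, and let $\nu$ be the number of $i$ with $q(X_i)>a$. The sum $Z=(X_1+\dots+X_r)/\sqrt r$ has the law of $X$. Computing covariances, we see that $\sqrt rX_i-Z$ is independent of $Z$ and has the law of $\sqrt{r-1}\,X$. Therefore $\EE(\nu\,|\,Z)=rp_r(Z)$, and Jensen's inequality gives
\[
\EE\, e^{2Lrp_r(Z)}\le\EE\, e^{2L\nu}\le\big(1+e^{2L}\,\PP(q(X)>a)\big)^r\le2^r.
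\]
By Markov's inequality,
\begin{equation}\label{small}
\PP\big(p_r(X)\ge1/L\big)\le2^re^{-2r}\le e^{-r}.
\end{equation}

Now let $n\ge1$, $r_j=j^2n+1$ and $M=2^{L+1}La$. Suppose that $q(x)>M\sqrt n$. By \eqref{line}, for every $y\in E$ there is a $j\le L$ with
\[
q\big(x+j\sqrt n\,y\big)>2La\sqrt n\ge a\sqrt{r_j}.
\]
Since $j\sqrt n=\sqrt{r_j-1}$, integrating $y$ against the law of $X$ gives $\sum_{j=1}^Lp_{r_j}(x)\ge1$. So $p_{r_j}(x)\ge1/L$ for some $j$, and \eqref{small} yields $\PP(q(X)>M\sqrt n)\le\sum_je^{-r_j}\le Le^{-n}$. The case $n=0$ is trivial.
\end{proof}

\begin{remark}
For seminorms the conclusion is Fernique's theorem \cite{Fe}, and the idea of rotating independent copies is his. For norms of polynomials it is due to Borell, see \cite{Bo,Le96}. Friz and Oberhauser \cite{FO} prove a nonlinear Fernique theorem by isoperimetry, under a hypothesis on Cameron--Martin shifts. Inequality \eqref{small} is a weak substitute for hypercontractivity; conditioning on a sum of independent copies is familiar from maximal correlation inequalities \cite{DKS}. Finite differences are a standard tool for measurable polynomials \cite{Bog}. We have not seen the above proof elsewhere.
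\end{remark}

\section{Large Deviation Results for $(\delta_\eps\XX)_{\eps>0}$}\label{SecLDP}

We treat the uniform and the H\"older topology together. Fix $\alpha,\beta$ such that
\begin{equation}\label{ab}
\text{either }\ \alpha=\beta=0,\qquad\text{or }\ 0\le\alpha<\beta\ \text{ and }\ \|\XX\|_\beta<\infty\text{ a.s.}
\end{equation}
Call an increasing sequence $(m_l)_{l\ge1}$ \emph{fast} if
\[
\PP\big(|\Psi_{m_l}(X)-\XX|_\infty>2^{-l}\big)\le2^{-l}\qquad\text{for all }l.
\]
By the Assumption, the $l$th inequality holds as soon as $m_l$ is large enough.

\begin{lemma}\label{Lusin}
Let $(m_l)$ be fast. There is an increasing family of closed sets $A_\Lambda\subset E$, $\Lambda>0$, with the following properties.
\begin{enumerate}
\item[(a)] On each $A_\Lambda$, the maps $\Psi_{m_l}$ converge uniformly for $|\cdot|_\infty$. The restriction of the limit $S$ to $A_\Lambda$ is continuous into the $\alpha$-H\"older topology.
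\item[(b)] For each $\eps>0$ we have $\PP(\eps X\notin A_\Lambda)\le Le^{1-\Lambda/\eps^2}$, and $S(\eps X)=\delta_\eps\XX$ a.s.
\item[(c)] $\{I<\Lambda\}\subset A_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{Poly},
\[
q_0(x)=\sup_{l\ge1}\max_{1\le k\le N}\Big(2^l\sup_t\big|\pi_k\big(\Psi_{m_{l+1}}(x)_t-\Psi_{m_l}(x)_t\big)\big|\Big)^{1/k}
\]
is a gauge. It is a supremum of continuous functions, so $\{q_0\le R\}$ is closed. On this set $(\Psi_{m_l})$ is uniformly Cauchy. Its limit $S$ is thus defined on $\{q_0<\infty\}$, satisfies $S(\lambda x)=\delta_\lambda S(x)$ for $\lambda>0$, and is continuous on each $\{q_0\le R\}$ for the uniform topology. Put $q=\infty$ where $q_0=\infty$, and otherwise
\[
q(x)=q_0(x)\vee\sup_{s<t}\max_{1\le k\le N}\frac{|\pi_k(S(x)_{s,t})|^{1/k}}{(t-s)^\beta}.
\]
This is again a gauge. Indeed, if the right side of \eqref{line} is finite, then $q_0$ is finite at $x+y,\dots,x+Ly$ and hence at $x$; now apply Lemma \ref{Poly} to $\pi_k(\Psi_{m_l}(\cdot)_{s,t})$ and let $l\to\infty$.

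The set $\{q\le R\}$ is closed, since $q$ is a supremum of continuous functions on the closed set $\{q_0\le R\}$. On $\{q\le R\}$ the norm $\|S(x)\|_\beta$ is bounded, so $S$ is $d_\alpha$-continuous there, by \eqref{interp} when $\beta>0$.

By Borel--Cantelli, a.s.\ $|\Psi_{m_l}(X)-\XX|_\infty\le2^{-l}$ for all large $l$. Hence a.s.\ $q_0(X)<\infty$ and $S(X)=\XX$, and then $q(X)<\infty$ by \eqref{ab}. Take $M$ from Lemma \ref{Fernique} and set
\[
A_\Lambda=\{q\le M\sqrt\Lambda\}.
\]
We have proved (a), and (b) follows from Lemma \ref{Fernique} with $n=\lfloor\Lambda/\eps^2\rfloor$. Finally, (b) and the lower bound in \eqref{Schilder} for the open set $E\setminus A_\Lambda$ show that $I\ge\Lambda$ on this set. This is (c).
\end{proof}

\begin{theorem}\label{Main}
Under the Assumption the following hold.
\begin{enumerate}
\item[(i)] The limit $S_N(h):=\lim_m\Psi_m(h)$ exists for every $h\in\HH$, and for all $\Lambda>0$,
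\[
\lim_{m\to\infty}\sup_{I(h)\le\Lambda}d_\infty\big(\Psi_m(h),S_N(h)\big)=0.
\]
\item[(ii)] In the uniform topology, $(\delta_\eps\XX)_{\eps>0}$ obeys an LDP with good rate function
\[
J(\yy)=\inf\big\{I(h):h\in\HH,\ S_N(h)=\yy\big\}.
\]
\item[(iii)] If $\|\XX\|_\beta<\infty$ a.s.\ for some $\beta>0$, the same LDP holds in the $\alpha$-H\"older topology for every $\alpha\in[0,\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $(\Psi_m)$ is not uniformly Cauchy for $|\cdot|_\infty$ on $K=\{I\le\Lambda\}$. Then for some $\eta>0$ there are pairs $m<m'$, with $m$ as large as we like, such that $\sup_K|\Psi_m-\Psi_{m'}|_\infty>\eta$. Such pairs can be strung together into a fast sequence, which contradicts (a) and (c). So the continuous maps $(h,t)\mapsto\Psi_m(h)_t$ converge uniformly on $K\times[0,1]$. As this set is compact, they do so for the metric $d$ as well.

(ii) and (iii). Fix a fast sequence and apply Lemma \ref{Lusin}; note that $S=S_N$ on $\HH$. We work in the $\alpha$-H\"older topology, with $\alpha=\beta=0$ for (ii). By (a) the map $S$ is Borel on $\bigcup_\Lambda A_\Lambda$, and $A_\Lambda\cap S^{-1}(F)$ is closed in $E$ whenever $F$ is closed. By (a) and (c), the set $\{J\le\Lambda\}=\bigcap_{\eta>0}S(\{I\le\Lambda+\eta\})$ is compact.

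Let $F$ be closed. Then
\[
\PP(\delta_\eps\XX\in F)\le\PP\big(\eps X\in A_\Lambda\cap S^{-1}(F)\big)+\PP(\eps X\notin A_\Lambda).
\]
By \eqref{Schilder} and (b), $\varlimsup\eps^2\log\PP(\delta_\eps\XX\in F)\le-\min(\inf_FJ,\Lambda)$. Let $\Lambda\to\infty$.

Let $G$ be open, let $h\in\HH$ with $S(h)\in G$, and take $\Lambda>I(h)$. The set $U=E\setminus(A_\Lambda\cap S^{-1}(G^c))$ is open and contains $h$, and
\[
\PP(\eps X\in U)\le\PP(\delta_\eps\XX\in G)+\PP(\eps X\notin A_\Lambda).
\]
By \eqref{Schilder} and (b), $-I(h)\le\max(\varliminf\eps^2\log\PP(\delta_\eps\XX\in G),-\Lambda)$. Since $-\Lambda<-I(h)$, the lower limit is at least $-I(h)$. Now optimize over $h$.
\end{proof}

Part (ii) is Theorem 1 of \cite{FV07}, where (i) is a hypothesis. Part (iii) is Corollary 2 there, which assumes in addition that $\|\XX\|_\beta$ has Gauss tails. Here these tails follow from Lemma \ref{Fernique}, because $\|\XX\|_\beta$ is at most a constant times $q(X)$. The last two paragraphs of the proof are the usual argument for the contraction principle, restricted to $A_\Lambda$; see \cite[Section 4.2]{DZ}, and \cite{Ga,Ma} for other versions with discontinuous maps.

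\begin{remark}
Since $d_{1/p}$ dominates the $p$-variation distance, (iii) gives the LDP in $p$-variation for $p>1/\beta$. For modulus topologies, replace $u^\beta$ and $u^\alpha$ by positive increasing functions $\varphi(u)$ and $\psi(u)$ on $(0,1]$, with $\varphi(u)/\psi(u)\to0$ as $u\to0$, and assume $\|\XX\|_\varphi<\infty$ a.s. The only change in the proof is that \eqref{interp} becomes
\[
d_\psi(\xx,\yy)\le\frac{d_0(\xx,\yy)}{\psi(\eta)}+\big(\|\xx\|_\varphi+\|\yy\|_\varphi\big)\sup_{u\le\eta}\frac{\varphi(u)}{\psi(u)},\qquad0<\eta\le1.
\]
\end{remark}

\section{LDP for Enhanced Brownian Motion}

From now on $\Phi_m$ is piecewise linear interpolation at the points $k2^{-m}$. If $B$ is Brownian motion in $\R^d$, then $S_2(\Phi_m(B))$ converges uniformly, in probability, to enhanced Brownian motion $\mathbf B$, and $\|\mathbf B\|_\beta<\infty$ a.s.\ for all $\beta<1/2$ \cite{FV05}. So Theorem \ref{Main} applies as it stands.

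\begin{corollary}
For $0\le\alpha<1/2$, the family $(\delta_\eps\mathbf B)_{\eps>0}$ obeys an LDP in the $\alpha$-H\"older topology. The good rate function equals $\frac12\int_0^1|\dot h_t|^2dt$ at $S_2(h)$, $h\in\HH$, and is infinite at all other paths.
\end{corollary}

Here $S_2(h)$ is the ordinary lift \eqref{sig}, since $\Phi_m(h)\to h$ in $1$-variation for absolutely continuous $h$.

\section{LDP for the Coutin--Qian Class}

Let $H\in(1/4,1)$. Suppose that the components $X^i$ of $X$ are independent and that, for some $c>0$ and all increments within $[0,1]$,
\begin{align}
\EE\,|X^i_{s,t}|^2&\le c\,(t-s)^{2H},&&s<t,\label{cq1}\\
\big|\EE\big(X^i_{s,s+u}X^i_{t,t+u}\big)\big|&\le c\,(t-s)^{2H-2}u^2,&&0<u<t-s.\label{cq2}
\end{align}
This covers fractional Brownian motion with Hurst parameter $H$. For every $p>1/H$, the paths $S_{[p]}(\Phi_m(X))$ converge a.s.\ in the $1/p$-H\"older metric, and the enhanced process $\XX$ is by definition their limit. This is the construction of Coutin and Qian \cite{CQ}, in the H\"older form of \cite[Definition 1]{FV07}; see also \cite[Chapter 15]{FV10}. As in \cite{FV07}, we take the existence of $\XX$ as given.

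\begin{corollary}\label{CQ}
For $p>1/H$, the family $(\delta_\eps\XX)_{\eps>0}$ obeys an LDP in the $1/p$-H\"older topology, with good rate function
\[
J(\yy)=\inf\big\{\tfrac12|h|_\HH^2:h\in\HH,\ S_{[p]}(h)=\yy\big\}.
\]
\end{corollary}

\begin{proof}
The Assumption holds with $N=[p]$. Pick $p'\in(1/H,p)$. Lyons' extension theorem \cite[Theorem 2.2.1]{Ly} gives $\|S_N(x)\|_{1/p'}\le C\|S_{[p']}(x)\|_{1/p'}$ for Lipschitz $x$, with $C$ depending only on $N$, $p'$ and $d$. For $x=\Phi_m(X)$ the right side is a.s.\ bounded in $m$. Hence $\|\XX\|_{1/p'}<\infty$ a.s., and Theorem \ref{Main}(iii) applies with $\alpha=1/p$ and $\beta=1/p'$.
\end{proof}

In Corollary \ref{CQ}, $S_{[p]}(h)$ is the limit from Theorem \ref{Main}(i). In \cite{FV07} this limit is also identified with the lift \eqref{sig} taken in Young's sense. That fact plays no role in our proof of the LDP, but we include it for completeness. Iterated Young integrals are continuous in $\rho$-variation for $\rho<2$, so it follows from the next lemma. Embeddings with the exponent $1/(H+1/2)$, which appears in the proof, are known from \cite{FV06,FGGR}.

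\begin{lemma}
There is $\rho\in(1,2)$ such that $\Phi_m(h)\to h$ in $\rho$-variation for all $h\in\HH$.
\end{lemma}

\begin{proof}
Conditions \eqref{cq1} and \eqref{cq2} persist when $H$ is lowered, so assume $H<1/2$ and take $1/(H+1/2)<\rho<2$. Write $h_t=\EE(\xi X_t)$ with $\EE\,\xi^2=|h|_\HH^2$, and fix a component $i$. Let $a$ be the vector of increments of $h^i$ over the $2^m$ dyadic intervals of level $m$. Let $\Gamma$ be the covariance matrix of the corresponding increments of $X^i$. Then
\[
|\Gamma_{kl}|\le c\,2^{-2mH}\,(|k-l|\vee1)^{2H-2},
\]
by \eqref{cq1} and Cauchy--Schwarz if $|k-l|\le1$, and by \eqref{cq2} otherwise. Summing rows shows that the symmetric matrix $\Gamma$ has operator norm $O(2^{-2mH})$. Since $a\cdot v\le|h|_\HH(v\cdot\Gamma v)^{1/2}$ for all $v$, we get $|a|_{\ell^2}=O(2^{-mH})$. H\"older's inequality gives $|a|_{\ell^\rho}=O(2^{-m(H+1/2-1/\rho)})$.

The path $g=\Phi_m(h)^i-\Phi_{m-1}(h)^i$ vanishes on the grid of level $m-1$. On the $k$th interval of that grid it is a tent of total variation at most $|a_{2k-1}|+|a_{2k}|$. Cutting each increment of $g$ at the first and last grid point which it covers, if any, we find
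\[
|g|_{\rho\text{-var}}^\rho\le2^{\rho-1}\sum_k\big(|a_{2k-1}|+|a_{2k}|\big)^\rho\le4^{\rho-1}|a|_{\ell^\rho}^\rho .
\]
Thus $|g|_{\rho\text{-var}}$ is summable in $m$. So $\Phi_m(h)$ converges in $\rho$-variation, necessarily to its uniform limit $h$.
\end{proof}

\end{document}
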